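\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{On Triangulations of Cyclic Polytopes:\\ Growth Rates and Genocchi Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A construction of Kalai shows that, for fixed $d$, the cyclic polytope $C(n,d)$ has at least $2^{\Omega(n^{\lfloor d/2\rfloor})}$ triangulations. We determine the true order of the exponent in every dimension. Kalai's bound turns out to be sharp for all $d\ge 2$ except $d=3$. In dimension three the number of triangulations is $(n!)^2$ up to an exponential factor, and so agrees, up to such a factor, with the median Genocchi number that counts the regions of the homogenized Linial arrangement. The proofs have a parallel in the way Lazar and Wachs reduced that arrangement to a Ferrers graph: each vertex is given two parameters, one for each side. In dimension three these parameters can be chosen almost freely. In higher odd dimensions they carry only a bounded number of bits on average.
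\end{abstract}

\section{Introduction}

Let $n>d\ge 2$. The \emph{cyclic polytope} is
$$C(n,d):=\operatorname{conv}\{(i,i^2,\dots,i^d): i\in[n]\}\subseteq\R^d,$$
where $[n]:=\{1,\dots,n\}$. Let $t(n,d)$ be the number of its triangulations that use no new vertices. Since $C(n,2)$ is a convex polygon, $t(n,2)$ is the Catalan number $\frac1{n-1}\binom{2n-4}{n-2}$, and so $t(n,2)=2^{\Theta(n)}$.

The numbers $t(n,d)$ are thus higher-dimensional Catalan numbers. They count the elements of the higher Stasheff--Tamari posets of Kapranov and Voevodsky \cite{KV} and Edelman and Reiner \cite{ER}. They also count tilting modules of higher Auslander algebras of type A when $d$ is even \cite{OT}, and equivalence classes of higher maximal green sequences when $d$ is odd \cite{Wi}. A formula is known for $n\le d+4$ \cite{AS}, and further values have been found by computer \cite{JK,FR1}. The enumeration problem is discussed in the survey of Rambau and Reiner \cite{RR} and in the book of De Loera, Rambau and Santos \cite{DRS}.

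Fix $d$ and put $k=\lfloor d/2\rfloor$. A construction of Kalai \cite{Ka} (see \cite[Section 6.1]{DRS}) gives
\begin{equation}\label{kalaieq}
t(n,d)\ge 2^{\Omega(n^k)}.
\end{equation}
By a theorem of Dey \cite{Dey}, a triangulation is determined by its $k$-dimensional faces, so $t(n,d)\le 2^{O(n^{k+1})}$. For even $d$ one can close this gap with the vertex contractions of Rambau and Santos \cite{RS}. The difficulty lies in odd dimensions.

For $d=3$, Froese and Renken \cite{FR1} identify the triangulations with the persistent graphs. In \cite{FR2} they show that the larger class of terrain-like graphs is counted by the median Genocchi numbers $h_n$. Together these results give
\begin{equation}\label{FReq}
t(n+2,3)\le h_{n-1}.
\end{equation}
Combining \cite{FR2} with Williams's description of odd-dimensional triangulations \cite{Wi}, one obtains
\begin{equation}\label{logeq}
t(n,2k+1)\le 2^{O(n^k\log n)}.
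\end{equation}
To our knowledge, it has not been decided in any odd dimension $d\ge5$ which of (\ref{kalaieq}) and (\ref{logeq}), if either, is sharp. Nor do we know of a lower bound matching (\ref{FReq}).

Here we settle both questions. In Theorem~\ref{threeth} we prove that
\begin{equation}\label{threeeq}
2^{-20n}(n!)^2\le t(n+2,3)\le 4^n(n!)^2,
\end{equation}
so that $\log t(n,3)=2n\log n+O(n)$. One might then expect the logarithm in (\ref{logeq}) to be needed in every odd dimension. It is not. In Theorem~\ref{mainth} we prove that
\begin{equation}\label{maineq}
t(n,d)=2^{\Theta(n^{\lfloor d/2\rfloor})}\qquad\text{for every fixed } d\ge2,\ d\ne3.
\end{equation}
The new results are the lower bound in (\ref{threeeq}) and the upper bound in (\ref{maineq}) for odd $d\ge 5$. We include short proofs of the other parts of (\ref{maineq}).

Our proofs have a parallel in the work of Lazar and Wachs \cite{LW} on Hetyei's \emph{homogenized Linial arrangement}
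$$\{x_i-x_j=y_i: 1\le i<j\le n\},$$
which has $h_{n-1}$ regions \cite{He}. An index $i$ enters these equations through $x_i-y_i$ when it is the smaller of the two indices, and through $x_i$ when it is the larger. These two quantities are independent coordinates. The arrangement is therefore graphic, and its graph is a bipartite Ferrers graph with a left and a right copy of each index.

We likewise give the vertices of a triangulation two parameters, attaching a threshold to each of the two sides. In Section~3 we show that for $d=3$ both thresholds can be chosen almost freely, which accounts for the two factors $n!$ in (\ref{threeeq}). In Section~4 we show that for odd $d\ge5$ the thresholds that matter can be arranged in monotone sequences, and this removes the logarithm.

\section{Preliminaries}

{\bf Cyclic Polytopes.}
We identify the vertex $(i,i^2,\dots,i^d)$ with $i$, and a simplex with its vertex set, listed in increasing order. A triangulation is regarded as a simplicial complex. We use the following standard facts; see \cite[Section 6.1]{DRS}.
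\begin{itemize}
\item[(P1)] The coefficients of a nonzero affine dependence among the vertices alternate strictly in sign along some $d+2$ vertices. Conversely, any $d+2$ vertices carry a dependence with strictly alternating signs.
\item[(P2)] Hence, if $i_1<\dots<i_{d+2}$, then $\{i_1,i_3,\dots\}$ and $\{i_2,i_4,\dots\}$ are not both faces of one triangulation.
\item[(P3)] Every set of at most $\lfloor d/2\rfloor$ vertices is a face of $C(n,d)$, and so of every triangulation.
\end{itemize}
We say that $\tau=(\tau_0,\dots,\tau_r)$ \emph{interlaces} $\sigma=(\sigma_1,\dots,\sigma_r)$ if $\tau_0<\sigma_1<\tau_1<\dots<\sigma_r<\tau_r$.

\begin{lemma}[Dey \cite{Dey}]\label{deylem}
A triangulation of $C(n,d)$ is determined by its faces with $\lfloor d/2\rfloor+1$ vertices.
\end{lemma}

\begin{proof}
Suppose $T$ and $T'$ have the same faces of this size and $\rho'\in T'\setminus T$. The barycenter of $\rho'$ lies in the relative interior of a face $\rho\ne\rho'$ of $T$. By (P1) there is an increasing sequence of $d+2$ vertices taken alternately from $\rho$ and $\rho'$. One of its two alternating halves has $\lfloor d/2\rfloor+1$ elements, so it lies in both $T$ and $T'$. Then $T$ or $T'$ contains both halves, contrary to (P2).
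\end{proof}

\vspace{.1in}\noindent{\bf Ordered Graphs and Genocchi Numbers.}
We write an edge of a graph on $[n]$ as $(a,b)$ with $a<b$. Two edges \emph{cross}, written $(a,b)\prec(a',b')$, if $a<a'<b<b'$. A graph with no crossing edges is a subgraph of a triangulated convex $n$-gon. Hence
\begin{equation}\label{nceq}
\#\{\text{noncrossing graphs on }[n]\}\le 4^n\cdot 2^{2n}=16^n.
\end{equation}

A graph on $[n]$ is \emph{terrain-like} if $(a,b')$ is an edge whenever $(a,b)\prec(a',b')$ are edges. It is \emph{persistent} if in addition
\begin{itemize}
\item $(a,a+1)$ is an edge for all $a<n$, and
\item the ends of each edge $(a,b)$ with $b\ge a+2$ have a common neighbor strictly between them.
\end{itemize}

\begin{example}
There are six persistent graphs on $[4]$. Besides $12,23,34$, their edge sets are
$$\emptyset\qquad\{13\}\qquad\{24\}\qquad\{13,14\}\qquad\{24,14\}\qquad\{13,24,14\}.$$
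\end{example}

The \emph{median Genocchi number} $h_{n-1}$ is the number of permutations $\pi$ of $[2n]$ with $\pi(i)>i$ for odd $i$ and $\pi(i)<i$ for even $i$. The following results are used only for $d=3$.

\begin{theorem}[Froese and Renken \cite{FR1,FR2}]\label{FRth}
For $n\ge2$, the number of persistent graphs on $[n]$ is $t(n+2,3)$, and the number of terrain-like graphs on $[n]$ is $h_{n-1}$.
\end{theorem}

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline $n$&2&3&4&5&6&7\\ \hline\hline
$t(n+2,3)$&1&2&6&25&138&972\\ \hline
$h_{n-1}$&2&8&56&608&9440&198272\\ \hline
\end{tabular}
\end{center}

\vspace{.1in}\noindent{\bf Two Thresholds.}
We can view the pair $(a,b)$ as an edge from the left copy of $a$ to the right copy of $b$ in the Ferrers graph of \cite{LW}. If every element of $B$ is less than every element of $C$, then $B\times C$ is a complete bipartite piece of this graph. On such a piece the terrain-like condition separates into a condition on rows and a condition on columns. We need this for functions as well as for graphs.

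\begin{lemma}\label{twolem}
Let $B,C\subseteq\Z$ be finite, and let $m$ be a function from $B\times C$ to a totally ordered set such that
$$m(b,c')\ge\min\{m(b,c),m(b',c')\}\qquad\text{whenever } b<b'\text{ and }c<c'.$$
Put $R(b,c)=\max_{c_0\le c}m(b,c_0)$ and $S(b,c)=\max_{b_0\ge b}m(b_0,c)$. Then $m=\min\{R,S\}$.
\end{lemma}

\begin{proof}
Clearly $m\le\min\{R,S\}$. If the inequality is strict at $(b,c)$, then there are $c_0<c$ and $b_0>b$ such that $m(b,c_0)$ and $m(b_0,c)$ both exceed $m(b,c)$. This contradicts the hypothesis.
\end{proof}

In particular, the edges of a terrain-like graph in $B\times C$ are described by two thresholds: $(b,c)$ is an edge if and only if $c\ge f(b)$ and $b\le g(c)$, for suitable functions $f$ and $g$.

\section{Dimension three}

In this section we construct many persistent graphs from pairs of thresholds.

\subsection{Persistent graphs from thresholds}

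For a positive integer $v$, let $2^{\nu(v)}$ be the largest power of $2$ dividing $v$, and put $v^\pm=v\pm2^{\nu(v)}$. Thus $v^-$ and $v^+$ are the multiples of $2^{\nu(v)+1}$ on either side of $v$. We call functions $f:[n]\to\Z_{\ge0}$ and $g:[n]\to\Z_{>0}\cup\{\infty\}$ \emph{compatible} if for all $v\in[n]$,
\begin{itemize}
\item[(C1)] $2^{\nu(v)+1}$ divides $f(v)$, and divides $g(v)$ when $g(v)$ is finite;
\item[(C2)] $f(w)\le f(v)$ and $g(w)\ge g(v)$ for each $w\in\{v^-,v^+\}\cap[n]$.
\end{itemize}
Let $G(f,g)$ be the graph on $[n]$ whose edges are the pairs $(a,b)$ of at least one of the following two kinds:
\begin{itemize}
\item \emph{dyadic edges}, for which $b-a$ is a power of $2$ (possibly $1$) dividing $a$;
\item \emph{threshold edges}, for which $b\ge f(a)$ and $a\le g(b)$.
\end{itemize}

\begin{lemma}\label{perslem}
If $f$ and $g$ are compatible, then $G(f,g)$ is persistent.
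\end{lemma}

\begin{proof}
Every $(a,a+1)$ is dyadic, and no two dyadic edges cross. Suppose $(a,b)$ is dyadic and $a<v<b$. Starting from $v$, iteration of $w\mapsto w^-$ reaches $a$, and iteration of $w\mapsto w^+$ reaches $b$. So (C2) gives
\begin{equation}\label{insideeq}
f(a)\le f(v)\qquad\text{and}\qquad g(b)\ge g(v).
\end{equation}

Let $(a,b)\prec(a',b')$ be edges. We show that $(a,b')$ is a threshold edge. If $(a,b)$ is a threshold edge, then $b'>b\ge f(a)$. Otherwise $(a,b)$ is dyadic, so $(a',b')$ is a threshold edge, and $b'\ge f(a')\ge f(a)$ by (\ref{insideeq}). Similarly, if $(a',b')$ is a threshold edge, then $a<a'\le g(b')$. Otherwise $(a,b)$ is a threshold edge, and $a\le g(b)\le g(b')$ by (\ref{insideeq}). Hence $G(f,g)$ is terrain-like.

It remains to find a common neighbor for an edge $(a,b)$ with $b\ge a+2$. For a dyadic edge the midpoint is one. So let $(a,b)$ be a threshold edge that is not dyadic.

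Suppose $\nu(a)\le\nu(b)$. Then $2^{\nu(a)}$ divides $b-a$, so $a^+\le b$. As $(a,a^+)$ is dyadic, we have $a^+<b$. By (C2), $b\ge f(a)\ge f(a^+)$. By (C1), $g(b)$ is either infinite or a multiple of $2^{\nu(a)+1}$, and $g(b)\ge a$, so $g(b)\ge a^+$. Thus $(a^+,b)$ is a threshold edge, and $a^+$ is a common neighbor.

Suppose $\nu(a)>\nu(b)$. In the same way, $a<b^-$ and $(b^-,b)$ is dyadic. By (C2), $a\le g(b)\le g(b^-)$. By (C1), $f(a)$ is a multiple of $2^{\nu(b)+1}$, and $f(a)\le b$, so $f(a)\le b^-$. Thus $b^-$ is a common neighbor.
\end{proof}

\subsection{Choosing the thresholds}

\begin{theorem}\label{threeth}
For all $n\ge2$,
$$2^{-20n}(n!)^2\le t(n+2,3)\le h_{n-1}\le4^n(n!)^2.$$
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{FRth} and $h_{n-1}\le(2n)!\le4^n(n!)^2$.

For the lower bound, put
$$\mu(v)=\min\{v,n+1-v\}\qquad\text{and}\qquad \ell(v)=\mu(v)/8^{\nu(v)+1}.$$
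Call $v\in[n]$ \emph{active} if $\mu(v)\ge16^{\nu(v)+1}$, that is, if $\ell(v)\ge2^{\nu(v)+1}$. For inactive $v$, set $f(v)=0$ and $g(v)=\infty$. For active $v$, choose any multiples $f(v)$ and $g(v)$ of $2^{\nu(v)+1}$ with
$$v+\ell(v)\le f(v)\le v+2\ell(v),\qquad v-2\ell(v)\le g(v)\le v-\ell(v).$$
Then (C1) holds.

Let $v$ be active, and let $w$ be a multiple of $2^{\nu(v)+1}$ with $|w-v|\le2\ell(v)$. Since $2\ell(v)<\mu(v)$, we have $w\in[n]$ and $\mu(w)\le2\mu(v)$. Hence $\ell(w)\le\ell(v)/4$. Whether or not $w$ is active, it follows that
\begin{equation}\label{neareq}
f(w)\le w+\ell(v)/2\qquad\text{and}\qquad g(w)\ge w-\ell(v)/2.
\end{equation}

We check (C2). If $v$ is active and $w=v^\pm$, then $|w-v|\le\ell(v)/2$. So (\ref{neareq}) gives $f(w)\le v+\ell(v)\le f(v)$ and $g(w)\ge v-\ell(v)\ge g(v)$. If $v$ is inactive and $w=v^\pm\in[n]$, then
$$\mu(w)\le\mu(v)+2^{\nu(v)}<16^{\nu(v)+2}\le16^{\nu(w)+1}.$$
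So $w$ is inactive, and (C2) holds with equality. By Lemma~\ref{perslem}, $G(f,g)$ is persistent.

Next we recover the thresholds from the graph. Let $v$ be active. Taking $w=f(v)$ in (\ref{neareq}) gives $g(f(v))\ge v$, so $(v,f(v))$ is a threshold edge. The dyadic edges at $v$ stay within $[v^-,v^+]$, and $f(v)>v^+$. Hence $f(v)$ is the least neighbor of $v$ that exceeds $v^+$. Taking $w=g(v)$ in (\ref{neareq}) shows in the same way that $g(v)$ is the greatest neighbor of $v$ below $v^-$. So different choices give different graphs.

For active $v$, each of $f(v)$ and $g(v)$ has at least
$$\bigl\lfloor \mu(v)/16^{\nu(v)+1}\bigr\rfloor\ge \frac{\mu(v)}{32\cdot16^{\nu(v)}}$$
possible values. For inactive $v$ the right-hand side is less than $1$. We have $\prod_v\mu(v)=\lfloor n/2\rfloor!\,\lceil n/2\rceil!\ge n!/2^n$ and $\sum_v\nu(v)=\nu(n!)\le n$. Therefore, by Theorem~\ref{FRth},
$$t(n+2,3)\ge\prod_{v=1}^n\Bigl(\frac{\mu(v)}{32\cdot16^{\nu(v)}}\Bigr)^2\ge\Bigl(\frac{n!}{2^n\,32^n\,16^n}\Bigr)^2=2^{-20n}(n!)^2.\qedhere$$
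\end{proof}

\section{Higher dimensions}

In this section we cut an odd-dimensional triangulation into sets of triples, find closure rules for these sets, and count the sets that obey the rules.

\subsection{The slices of a triangulation are closed}

Throughout this subsection $d=2k+1$ with $k\ge2$, and $T$ is a triangulation of $C(n,d)$.

\begin{lemma}\label{exlem}
Let $\sigma$ be a set of $k+1$ vertices that is not a face of $T$, and let $v\in\sigma$. Then there is a set $\tau$ interlacing $\sigma$ such that $(\sigma\cup\tau)\setminus\{v\}\in T$.
\end{lemma}

\begin{proof}
By (P3), $\sigma\setminus\{v\}\in T$. Let $q$ be its barycenter, and let $p=(1-\varepsilon)q+\varepsilon v$. The simplices of $T$ that miss $q$ have a closed union. So for small $\varepsilon>0$, the point $p$ lies in a simplex $\rho\in T$ containing $q$. Then $\sigma\setminus\{v\}\subseteq\rho$, and $v\notin\rho$ because $\sigma\notin T$.

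Write $p$ as a convex combination of $\sigma$ and as a convex combination of $\rho$, and subtract the second from the first. The result is an affine dependence on $\rho\cup\{v\}$ that is positive at $v$ and nonpositive outside $\sigma$. Since $|\rho\cup\{v\}|\le 2k+3$, (P1) shows that this set has exactly $2k+3$ elements and that the signs alternate strictly along it. At most $k+1$ of the signs are positive. So the positive signs occupy exactly the even positions, and these are the elements of $\sigma$. Take $\tau=\rho\setminus\sigma$.
\end{proof}

Call a set $X$ of increasing triples of integers \emph{left closed} if the following hold for all $(a,b,c),(a',b',c')\in X$ with $\max\{a,a'\}<b<b'<c<c'$.
\begin{itemize}
\item[(L1)] If $a<a'$, then $(a,b',c')\in X$.
\item[(L2)] There is an $a''$ with $\min\{a,a'\}\le a''\le\max\{a,a'\}$ and $(a'',b,c')\in X$.
\end{itemize}
Call $X$ \emph{closed} if both $X$ and its image under reversal of the order are left closed.

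Let $u$ and $z$ be sets of vertices, possibly empty, with $|u|+|z|=k-2$. Their \emph{slice} is the set $X$ of triples $x$ lying above all of $u$ and below all of $z$ such that $u\cup x\cup z\in T$. For $d=5$ there is just one slice, the set of triangles of $T$.

\begin{example}
Suppose a triangulation of $C(8,5)$ contains the triangles $246$ and $357$. Rule (L1) says that it contains $257$, and rule (L2) says that it contains $247$ or $347$.
\end{example}

For slices, (L1) is a case of the bridging property of Williams \cite{Wi}. We derive both rules from Lemma~\ref{exlem}.

\begin{lemma}\label{slicelem}
Every slice of $T$ is closed.
\end{lemma}

\begin{proof}
The reversal $i\mapsto n+1-i$ takes triangulations to triangulations and slices to slices. So it suffices to show that the slice $X$ of $u$ and $z$ is left closed.

Let $s=(s_1,s_2,s_3)$ be a triple between $u$ and $z$ that is not in $X$. Apply Lemma~\ref{exlem} to $\sigma=u\cup s\cup z$ with $v=s_1$. The resulting set $\tau$ has four elements
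$$\tau_0<s_1<\tau_1<s_2<\tau_2<s_3<\tau_3$$
between $u$ and $z$. Let $\tau'$ consist of its other elements, one just before each element of $u$ and one just after each element of $z$. Put $W=\{\tau_0,\tau_1,s_2,\tau_2,s_3,\tau_3\}$. Since $u\cup z\cup\tau'\cup W\in T$, we have:
\begin{itemize}
\item[(i)] every triple in $W$ belongs to $X$;
\item[(ii)] no four-element subset $w$ of $W$ interlaces a triple $x\in X$.
\end{itemize}
Indeed, in (ii) the face $\tau'\cup w$ would interlace the face $u\cup x\cup z$, contrary to (P2).

Now let $(a,b,c),(a',b',c')\in X$ with $\max\{a,a'\}<b<b'<c<c'$.

For (L1), suppose that $a<a'$ and that $s=(a,b',c')\notin X$. If $\tau_1>a'$, then $(\tau_0,\tau_1,\tau_2,\tau_3)$ interlaces $(a',b',c')$. If $\tau_1\le a'$, then $(\tau_0,\tau_1,b',c')$ interlaces $(a,b,c)$. Both cases contradict (ii).

For (L2), let $s=(\min\{a,a'\},b,c')$. We may assume that $s\notin X$. If $\tau_1\le\max\{a,a'\}$, then $a''=\tau_1$ works by (i). Otherwise $a$ and $a'$ both lie strictly between $\tau_0$ and $\tau_1$. Then $(\tau_0,\tau_1,\tau_2,\tau_3)$ interlaces $(a,b,c)$ if $\tau_2<c$, and it interlaces $(a',b',c')$ if $\tau_2\ge c$. Again this contradicts (ii).
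\end{proof}

\subsection{Counting closed sets}

The \emph{dyadic subintervals} of an interval of $2^r$ integers are the interval itself, its two halves, their halves, and so on. The next lemma is the main step.

\begin{lemma}\label{countlem}
Let $P$ and $Q$ be intervals of $N=2^r$ integers each, with $\max P<\min Q$. There are at most $(128e)^{N^2}$ left closed sets of triples $(a,b,c)$ with $a\in P$ and $b,c\in Q$.
\end{lemma}

\begin{proof}
Let $X$ be such a set. For $b<c$ in $Q$, define
$$m(b,c)=\max\{a\in P:(a,b,c)\in X\},$$
with $\max\emptyset=-\infty$. We first count the possible functions $m$, and then the sets $X$ with a given $m$.

By (L2), $m(b,c')\ge\min\{m(b,c),m(b',c')\}$ whenever $b<b'<c<c'$. Take a dyadic subinterval of $Q$ with lower half $B$ and upper half $C$, each of size $L$. By Lemma~\ref{twolem}, the restriction of $m$ to $B\times C$ is determined by the $L$ rows of $R$ and the $L$ columns of $S$. Each of these is a monotone sequence, in a prescribed direction, of length $L$ with values in $P\cup\{-\infty\}$. So the restriction has at most
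$$\binom{N+L}{L}^{2L}\le(2eN/L)^{2L^2}$$
possibilities. Every pair $b<c$ in $Q$ lies in exactly one such product $B\times C$. For $1\le i\le r$ there are $2^{i-1}$ products with $L=N/2^i$. Hence the natural logarithm of the number of functions $m$ is at most
\begin{equation}\label{sumeq}
\sum_{i\ge1}2^{i-1}\cdot\frac{2N^2}{4^i}\,\ln(2e\cdot2^i)=N^2\ln(8e).
\end{equation}

Now fix $m$. For $a\in P$, define three graphs on $Q$:
$$X_a=\{(b,c):(a,b,c)\in X\},\qquad Z_a=\{(b,c):m(b,c)>a\},\qquad Y_a=X_a\cap Z_a.$$
The graph $Z_a$ is determined by $m$, and $X_a=Y_a\cup m^{-1}(a)$. So it remains to specify $Y_a$.

Suppose $(b,c)\in Y_a$, $(b',c')\in Z_a$ and $(b,c)\prec(b',c')$. Put $a'=m(b',c')$. Then $(a',b',c')\in X$, and $a<a'<b$ because $a'\in P$. By (L1), $(b',c')\in Y_a$. Thus $Y_a$ is closed under $\prec$-steps inside $Z_a$.

Let $M_a$ be the set of edges of $Y_a$ that have no $\prec$-predecessor in $Y_a$. The relation $\prec$ has no cycles, so $Y_a$ is exactly the set of edges reachable from $M_a$ by $\prec$-chains in $Z_a$. Hence $m$ and $M_a$ determine $X_a$. But $M_a$ is a noncrossing graph, so by (\ref{nceq}) it has at most $16^N$ possibilities. There are $N$ values of $a$, so at most $16^{N^2}$ sets $X$ have the given $m$. Together with (\ref{sumeq}), this proves the lemma.
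\end{proof}

\begin{lemma}\label{closedlem}
There are at most $(128e)^{4n^2}$ closed sets of triples in $[n]$.
\end{lemma}

\begin{proof}
Let $M$ be the power of $2$ with $n\le M<2n$. Each triple lies in a unique smallest dyadic subinterval $K$ of $[M]$. If $P$ and $Q$ are the lower and upper halves of $K$, the triple has either one element in $P$ and two in $Q$, or two in $P$ and one in $Q$.

For a closed set $X$ and fixed $K$, the triples of $X$ of the first kind form a left closed set, since the triples produced by (L1) and (L2) are again of that kind. Likewise, the triples of the second kind form a left closed set after reversal. By Lemma~\ref{countlem}, the part of $X$ belonging to $K$ has at most $(128e)^{2(|K|/2)^2}$ possibilities. Finally,
$$\sum_K\frac{|K|^2}{2}\le\sum_{i\ge0}2^i\cdot\frac{M^2}{2\cdot4^i}=M^2\le4n^2.\qedhere$$
\end{proof}

\begin{theorem}\label{oddth}
For all $k\ge2$ and $n>2k+1$,
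$$t(n,2k+1)\le(128e)^{4n^k}.$$
\end{theorem}

\begin{proof}
Every face with $k+1$ vertices has the form $x\cup z$, where $x$ consists of its three least vertices. By Lemma~\ref{deylem}, a triangulation is therefore determined by its slices with $u=\emptyset$. There are at most $n^{k-2}$ of these. Apply Lemmas~\ref{slicelem} and~\ref{closedlem} to each.
\end{proof}

\subsection{The order of growth}

We complete the picture with the even case and the lower bound, neither of which we claim as new.

\begin{lemma}\label{evenlem}
For all $k\ge1$ and $n>2k$, we have $t(n,2k)\le16^{kn^k}$.
\end{lemma}

\begin{proof}
To a face $\sigma=(\sigma_0,\dots,\sigma_k)$ of a triangulation, assign the first index $j$ at which the gap $\sigma_j-\sigma_{j-1}$ is smallest, together with the list of the other $k-1$ gaps. This sorts the faces into at most $kn^{k-1}$ classes. Within a class, $\sigma$ is determined by the pair $(\sigma_{j-1},\sigma_j)$.

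Suppose $\sigma$ and $\sigma'$ are in the same class and $(\sigma_{j-1},\sigma_j)\prec(\sigma'_{j-1},\sigma'_j)$. The shifts $\delta=\sigma'_{j-1}-\sigma_{j-1}$ and $\delta'=\sigma'_j-\sigma_j$ are positive, with $\delta<\sigma_j-\sigma_{j-1}$ and $\delta'<\sigma'_j-\sigma'_{j-1}$. So both shifts are less than each of the $k-1$ common gaps. We have $\sigma'_i=\sigma_i+\delta$ for $i<j$ and $\sigma'_i=\sigma_i+\delta'$ for $i\ge j$. Hence $\sigma_0<\sigma'_0<\sigma_1<\dots<\sigma_k<\sigma'_k$, contrary to (P2).

Each class is thus encoded by a noncrossing graph on $[n]$. The result follows from (\ref{nceq}) and Lemma~\ref{deylem}.
\end{proof}

The next lemma is Kalai's bound (\ref{kalaieq}). The proof uses the familiar device, found for example in \cite{NSW}, of a subdivision with many cells that can be triangulated independently.

\begin{lemma}\label{lowlem}
For fixed $d\ge2$ and $k=\lfloor d/2\rfloor$, we have $t(n,d)\ge2^{\Omega(n^k)}$.
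\end{lemma}

\begin{proof}
There are $\binom{n-k-2}{k+1}$ sequences $I=(i_0,\dots,i_k)$ in $[n-2]$ with $i_{j+1}\ge i_j+2$ for all $j$. Their sums take at most $(k+1)n$ values, so some $\Omega(n^k)$ of them have a common sum. For each of these, put
$$p_I(x)=(n-x)^{d-2k}\prod_{j=0}^k(x-i_j)(x-i_j-1).$$
This polynomial has degree $d+2$, is nonnegative on $[n]$, and vanishes at exactly $d+2$ elements of $[n]$. The sum $\omega(x)$ of its two leading terms is the same for all the chosen $I$.

Lift each vertex $i$ to height $\omega(i)$. As $\omega-p_I$ has degree at most $d$, it defines an affine function on $\R^d$. Hence the zero set of $p_I$ is a cell of the regular subdivision defined by $\omega$.

Any $d+1$ vertices are affinely independent, so all proper faces of cells are simplices. The cells can therefore be triangulated independently of one another. Each of the $\Omega(n^k)$ cells just found has $d+2$ vertices, and so has two triangulations.
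\end{proof}

Combining Theorems~\ref{threeth} and~\ref{oddth} with Lemmas~\ref{evenlem} and~\ref{lowlem}, we obtain the order of growth in every dimension.

\begin{theorem}\label{mainth}
For fixed $d\ge2$, as $n\to\infty$,
$$\log t(n,d)=\begin{cases}2n\log n+O(n)&\text{if }d=3,\\[2pt] \Theta\bigl(n^{\lfloor d/2\rfloor}\bigr)&\text{if }d\ne3.\end{cases}$$
\end{theorem}

We have not tried to optimize the constants. We leave open whether $(t(n,3)/(n!)^2)^{1/n}$ converges, and whether $n^{-\lfloor d/2\rfloor}\log t(n,d)$ converges for $d\ge4$.

\end{document}
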